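\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Eval}{Eval}

\title[The complexity of Tutte polynomials for directed graphs]{The complexity of Tutte polynomials for directed graphs, and of all order-invariant partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Awan and Bernardi extended the Tutte polynomial to digraphs, and asked which specializations of their \emph{$B$-polynomial} can be computed in polynomial time. We answer this question for evaluations at algebraic points: an explicit list of points is easy, and all the others are \#P-hard.

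We also prove a dichotomy for every polynomial that counts $q$-colorings with local algebraic weights, of any arity, depending only on the relative order of the colors. Either the weights merely force some colors to be equal, or evaluation is \#P-hard at every algebraic $q$ outside a finite set of integers.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial is hard to evaluate almost everywhere, and Jaeger, Vertigan and Welsh \cite{JVW} found all the exceptions. In this article we do the same for directed graphs. We then show that hardness at all but finitely many numbers of colors holds for a much larger family of polynomials.

The \emph{$B$-polynomial} \cite{AB} of a digraph $D=(V,A)$ is the polynomial whose value at a positive integer $q$ is
$$B_D(q,y,z)=\sum_{\sigma:V\to\{1,\ldots,q\}}y^{\#\{(u,v)\in A:\ \sigma(u)<\sigma(v)\}}\,z^{\#\{(u,v)\in A:\ \sigma(u)>\sigma(v)\}}.$$
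As in \cite{AB}, multiple arcs are allowed. Our first result addresses \cite[Question 10.1]{AB}.

\begin{thm}\label{thm:B}
Let $q,y,z$ be algebraic numbers. The map $D\mapsto B_D(q,y,z)$ is computable in polynomial time in the following cases:
\begin{enumerate}
\item $q\in\{0,1\}$, or $y=z\in\{0,1\}$;
\item $q=2$, and either $yz=1$, or $yz=-1$ and $y^4=1$;
\item $q=3$ and $y=z=e^{\pm2\pi i/3}$, or $q=4$ and $y=z=-1$;
\item $q\in\{-1,-2\}$ and $\{y,z\}=\{0,1\}$.
\end{enumerate}
In every other case it is \#P-hard.
\end{thm}

Now for the larger family. A \emph{weight} of arity $k$ is a function on $\RR^k$, with complex algebraic values, which depends only on the relative order of its arguments, ties included. Let $\cF$ be a finite set of weights. An \emph{instance} $I$ consists of a finite set $V$ of variables and a list of \emph{constraints} $(f;v_1,\ldots,v_k)$, with $f\in\cF$ and $v_i\in V$ not necessarily distinct. Its \emph{partition function} is the polynomial given at positive integers by
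$$Z_I(q)=\sum_{\sigma:V\to\{1,\ldots,q\}}\ \prod_{(f;v_1,\ldots,v_k)}f(\sigma(v_1),\ldots,\sigma(v_k)).$$
We denote by $\Eval(\cF,q)$ the problem of computing $Z_I(q)$ from $I$. A weight is \emph{trivial} if it is a constant times the indicator of a conjunction, possibly empty, of equalities between its arguments.

\begin{thm}\label{thm:main}
Let $\cF$ be a finite set of weights. If they are all trivial, then $Z_I$ is computable in polynomial time. Otherwise, there is a finite set $X\subset\ZZ$ such that $\Eval(\cF,q)$ is \#P-hard for every algebraic $q\notin X$.
\end{thm}

\begin{example}
Theorem \ref{thm:main} covers the chromatic polynomials of graphs, mixed graphs and hypergraphs of bounded rank, the Potts polynomial, and the order polynomials of labeled posets. The set $X$ cannot be chosen independently of $\cF$: if $\cF$ consists of the indicator that $k$ arguments are distinct, then $q=0,\ldots,k-1$ are easy.
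\end{example}

Let us place these results. The hardness of almost all evaluations of the chromatic polynomial goes back to Linial \cite{L}. Makowsky \cite{M} conjectured that this \emph{difficult point property} is a general feature of graph polynomials; see also \cite{GHKMN}, and \cite{BD} for the cover polynomial of digraphs. Theorem \ref{thm:main} establishes the property for all nontrivial order-invariant partition functions. When $q$ is a positive integer, $\Eval(\cF,q)$ falls under the dichotomy of Cai and Chen \cite{CC}, and our task is only to find on which side it lies. That dichotomy does not apply to other values of $q$.

On the side of orderings, Brightwell and Winkler \cite{BW} proved that counting linear extensions is \#P-hard. Further hardness results appear in \cite{ASS}, and the recent preprint \cite{Temp} gives exact counting dichotomies for temporal and permutation constraint problems. We claim no novelty for the hardness of counting orderings, or of computing the whole polynomial $Z_I$. Our subject is its value at one fixed point.

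Pairs of opposite arcs reduce most points of Theorem \ref{thm:B} to \cite{JVW}. The difficulty lies on the surfaces $yz=0$ and $yz=1$, and above all at roots of unity, where parallel arcs produce only finitely many weights. The main ideas are the following.
\begin{itemize}
\item At a non-integer $q$, the numbers of colors between some distinguished vertices can be turned into free parameters. This gives access to iterated integrals along complex paths, and a suitable path simulates a hard two-spin system.
\item At a negative integer $q$, reciprocity replaces the colors by $|q|$ cells. Pendant arcs then confine all the vertices to a chosen set of cells.
\end{itemize}

The paper is organized as follows. Section \ref{sec:tools} contains notation and tools. In Sections \ref{sec:pos} and \ref{sec:neg}, we treat the $B$-polynomial at positive and negative integers. In Section \ref{sec:anchors}, we show how to fix the colors of some variables. In Section \ref{sec:nonint}, we treat non-integers and prove Theorem \ref{thm:B}. In Section \ref{sec:general}, we prove Theorem \ref{thm:main}. Section \ref{sec:end} lists some open questions.

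\section{Notation and tools}\label{sec:tools}

We write $[n]=\{1,\ldots,n\}$, $\NN=\{0,1,\ldots\}$, and $|\ell|$ for the sum of the coordinates of a vector $\ell$. Reductions are polynomial-time Turing reductions, and \emph{hard} means \#P-hard. Each computation takes place in a fixed number field.

Let $\theta_{x,y,z}(s,t)$ be $x$ if $s=t$, $y$ if $s<t$, and $z$ if $s>t$. We write $E(q;x,y,z)$ for $\Eval(\{\theta_{x,y,z}\},q)$. Its instances are digraphs, and $x=1$ gives the $B$-polynomial. Scaling $(x,y,z)$ by a nonzero number, or exchanging $y$ and $z$, does not affect its complexity. Replacing each arc by $m$ parallel arcs, which we call \emph{thickening}, reduces $E(q;x^m,y^m,z^m)$ to it. Using pairs of opposite arcs reduces $E(q;x^2,yz,yz)$ to it.

In the variables of the Potts model, the theorem of Jaeger, Vertigan and Welsh reads as follows.

\begin{thm}[\cite{JVW}]\label{thm:JVW}
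Let $q,w\notin\{0,1\}$. Then $E(q;1,w,w)$ is solvable in polynomial time if $(q,w)$ is one of $(2,-1)$, $(2,\pm i)$, $(3,e^{\pm2\pi i/3})$, $(4,-1)$, and is hard otherwise. The problem $E(q;0,1,1)$ is hard for $q\notin\{0,1,2\}$.
\end{thm}

We use the following standard \emph{interpolation}. Suppose that $S(m)=\sum_\lambda c_\lambda\lambda^m$ for all $m\geq1$, where $\lambda$ runs over the products of $n$ elements of a fixed finite set. There are only $n^{O(1)}$ such products. Hence a Vandermonde system gives every $c_\lambda$ with $\lambda\neq0$ from the first $n^{O(1)}$ values of $S$.

The next lemma is Ehrhart--Macdonald reciprocity for a weighted simplex.

\begin{lem}\label{lem:rec}
Let $h$ be a polynomial in $\ell=(\ell_0,\ldots,\ell_p)$. The sum of $h(\ell)$ over all $\ell\in\NN^{p+1}$ with $|\ell|=T$ is a polynomial in $T\in\NN$. Its value at a negative integer $T$ is $(-1)^p$ times the sum of $h(\ell)$ over the vectors of negative integers with $|\ell|=T$.
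\end{lem}

\begin{proof}
By linearity we can take $h=\prod_i\binom{\ell_i}{a_i}$. Both expressions then equal $\binom{T+p}{|a|+p}$. For the second one, use $\binom{-1-u}{b}=(-1)^b\binom{u+b}{b}$.
\end{proof}

From now on, such sums are understood as polynomials in their upper limit.

\begin{lem}\label{lem:moments}
Let $Q\notin\ZZ$. A polynomial $G$ of degree at most $d$ is determined by the numbers $\sum_{c=0}^{Q-1}G(c)c^m$, for $0\leq m\leq d$.
\end{lem}

\begin{proof}
Consider the matrix $\big(\sum_{c=0}^{Q-1}c^{i+j}\big)_{0\leq i,j\leq d}$. Its determinant is a polynomial in $Q$ of degree at most $(d+1)^2$, and is positive at large integers. At an integer $Q$ with $|Q|\leq d$, the matrix has rank at most $|Q|$ by Lemma \ref{lem:rec}, so the determinant vanishes to order at least $d+1-|Q|$. These orders add up to $(d+1)^2$, so there are no other zeros.
\end{proof}

\section{The $B$-polynomial at positive integers}\label{sec:pos}

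For a square matrix $M$ with algebraic entries, let $Z_M(D)=\sum_\sigma\prod_{(u,v)\in A}M_{\sigma(u),\sigma(v)}$. We call $M$ hard if $Z_M$ is hard. Let $|M|$ be the matrix of the moduli of the entries. By thickening and interpolation, $Z_{|M|}$ reduces to $Z_M$.

The following criterion is a weak form of the block orthogonality condition of \cite{CC}. Orthogonality refers to the Hermitian product.

\begin{lem}\label{lem:rows}
If two rows of $M$ are linearly independent and not orthogonal, then $M$ is hard.
\end{lem}

\begin{proof}
Replace each arc $(u,v)$ of $D$ by a new vertex $e$, one arc $(u,e)$, and $m$ arcs $(v,e)$. The value of $Z_M$ becomes $\sum_\lambda c_\lambda\lambda^m$, where $\lambda^m$ is the contribution of the arcs of the second kind. Interpolation gives $\sum_\lambda c_\lambda\bar\lambda=Z_{MM^*}(D)$. Thus $Z_H$ reduces to $Z_M$ for $H=|MM^*|$.

The matrix $H$ is symmetric and nonnegative, and satisfies $H_{ii}H_{jj}>H_{ij}^2>0$ for some $i,j$. So it has a non-bipartite connected component of rank at least two. Such matrices are hard by the theorem of Bulatov and Grohe \cite{BG}.
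\end{proof}

\begin{lem}\label{lem:three}
Let $y\neq z$. Suppose that three rows of $M$ agree outside three columns, where they read $(x,y,y)$, $(z,x,y)$ and $(z,z,x)$. Then $M$ is hard. In particular, $E(q;x,y,z)$ is hard for all integers $q\geq3$.
\end{lem}

\begin{proof}
Call the rows $r_1,r_2,r_3$. We have
$$\langle r_1,r_2\rangle-\langle r_1,r_3\rangle=y(\bar y-\bar z),\qquad \langle r_2,r_3\rangle-\langle r_1,r_3\rangle=(z-y)\bar z.$$
Hence two of the rows are not orthogonal. The $2\times2$ minors show that two of the displayed triples can be dependent only if exactly one of the two is zero. In that case the full rows are dependent only if one of them is zero, and then they are orthogonal. So Lemma \ref{lem:rows} applies.
\end{proof}

\begin{prop}\label{prop:two}
The problem $E(2;1,y,z)$ is hard unless $y=z=0$, or $yz=1$, or $yz=-1$ and $y^4=1$.
\end{prop}

\begin{proof}
Suppose that $M=\left(\begin{smallmatrix}1&y\\z&1\end{smallmatrix}\right)$ is not hard and that $yz\neq1$. Lemma \ref{lem:rows} gives $z=-\bar y$. Applied to $|M|$, it gives $y=0$ or $|y|=1$. Assume that $|y|=1$, so that $yz=-1$.

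Attaching an outgoing pendant arc to the head of each arc replaces $M$ by $M\operatorname{diag}(1+y,1+z)$. The rows of this matrix are independent unless $y=\pm1$. Their product is $y(|1-y|^2-|1+y|^2)$, which is nonzero unless $y=\pm i$. Thus $y^4=1$.
\end{proof}

\section{The $B$-polynomial at negative integers, via reciprocity}\label{sec:neg}

Attach $m$ outgoing pendant arcs to every vertex of $D$. For a positive integer $q$, this gives each vertex of color $c$ an extra factor $(x+z(c-1)+y(q-c))^m$.

Group the colorings by their ordered partition $\pi=(V_1,\ldots,V_p)$ into nonempty color classes, and let $\mathrm{wt}(\pi)$ be the product of the weights of the arcs of $D$. The colors $c_1<\cdots<c_p$ leave gaps of sizes $c_1-1$, $c_{i+1}-c_i-1$ and $q-c_p$. By Lemma \ref{lem:rec}, the sum at $q=-d$ runs over $0\geq c_1\geq\cdots\geq c_p>-d$. Setting $j_i=1-c_i$, the partition function becomes
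\begin{equation}\label{eq:cells}
\sum_{\pi}(-1)^p\,\mathrm{wt}(\pi)\sum_{1\leq j_1\leq\cdots\leq j_p\leq d}\ \prod_{i=1}^p w_{j_i}^{m|V_i|},\qquad w_j=x-zj-y(d+1-j).
\end{equation}
We call the elements of $[d]$ \emph{cells}.

\begin{lem}\label{lem:confine}
Let $\nu$ be a homomorphism from the multiplicative group generated by the nonzero $w_j$ to $(\RR,+)$. Let $S$ be the set of cells at which $w_j\neq0$ and $\nu(w_j)$ is maximal. Then $E(-|S|;x,y,z)$ reduces to $E(-d;x,y,z)$.
\end{lem}

\begin{proof}
Write \eqref{eq:cells} as $\sum_\lambda c_\lambda\lambda^m$ and interpolate. A term has $\lambda$ equal to a product of $|V|$ elements of $\{w_j:j\in S\}$ exactly when all its cells are in $S$. The sum of the corresponding $c_\lambda$ is
$$\sum_\pi(-1)^p\binom{|S|+p-1}{p}\mathrm{wt}(\pi)=\sum_\pi\binom{-|S|}{p}\mathrm{wt}(\pi)=Z_D(-|S|).\qedhere$$
\end{proof}

Let $\chi^{\geq}_D$ and $\chi^{>}_D$ be the partition functions for $\theta_{1,1,0}$ and $\theta_{0,1,0}$. Let $D'$ be obtained from $D$ by contracting every arc that lies on a directed cycle. Stanley's reciprocity for order polynomials, in the form of \cite[Lemma 6.5]{AB}, states that
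\begin{equation}\label{eq:order}
\chi^{\geq}_D(-q)=(-1)^{|V(D')|}\chi^{>}_{D'}(q).
\end{equation}

\begin{prop}\label{prop:neg}
Let $y\neq z$ and let $d$ be a positive integer. Then $E(-d;1,y,z)$ is hard, unless $d\leq2$ and $\{y,z\}=\{0,1\}$. Moreover, $E(-d;0,y,z)$ is hard for $d\geq2$.
\end{prop}

\begin{proof}
We start with the last claim. If $yz\neq0$, use opposite arcs and Theorem \ref{thm:JVW}. If $yz=0$, then \eqref{eq:order} gives a reduction from $E(d;1,1,0)$, which is hard by Section \ref{sec:pos}.

For the first claim, opposite arcs leave only the cases $yz=0$ and $yz=1$. The case $\{y,z\}=\{0,1\}$ with $d\geq3$ follows from \eqref{eq:order} and Lemma \ref{lem:three}, since $\chi^>_D=0$ unless $D$ is acyclic.

If $z=0$ and $y$ is not a root of unity, thickening and interpolation allow us to replace $y$ by $-1$. If $yz=1$ and $y$ has infinite or even order, then interpolation or thickening gives the hard problem $E(-d;1,-1,-1)$. After one more thickening, two cases remain:
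\begin{enumerate}
\item[(i)] $z=0$, $|y|=1$ and $y\neq1$;
\item[(ii)] $z=\bar y$, and $y$ is a root of unity of odd prime order $p$.
\end{enumerate}

Suppose that $d=1$. Replace each edge of a graph by two arcs directed towards a new vertex. If the endpoints have colors $c<c'$, the sum over the color of this vertex is
$$z^2(c-1)+z+yz(c'-c-1)+y+y^2(q-c').$$
If both have color $c$, it is $z^2(c-1)+1+y^2(q-c)$. At $q=-1$, Lemma \ref{lem:rec} sets all the colors to $0$. We obtain $E(-1;\alpha,\beta,\beta)$, where
$$\beta=y+z-yz-y^2-z^2,\qquad \alpha-\beta=(1-y)(1-z)\neq0.$$
In case (i), $\beta=y(1-y)\neq0$. In case (ii), $\beta\equiv-1$ modulo the prime $1-y$ of $\ZZ[y]$. So this problem is hard by Theorem \ref{thm:JVW}.

Suppose now that $d\geq2$, and apply Lemma \ref{lem:confine} with $\nu=\log|\cdot|$. In case (i), $|1-ty|$ is strictly increasing for $t\geq1$, so $|S|=1$ and we are done. In case (ii), the $w_j$ have equal real parts, and imaginary parts $(2j-d-1)\operatorname{Im}y$. So $S=\{1,d\}$, and we can assume that $d=2$.

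Then $w_1=1-2y-y^{-1}$ and $w_2=1-2y^{-1}-y$. It suffices to show that $w_1/w_2$ is not a root of unity, since some $\nu$ then separates the two cells. Suppose that $w_1=\pm y^aw_2$. Both $w_j$ are congruent to $-2$ modulo $1-y$, so the sign is $+$. The identity
$$1-2X-X^{-1}=X^a(1-2X^{-1}-X)$$
therefore holds at $X=1$ and at $X=y$, hence in $\ZZ[X]/(X^p-1)$. The position of the coefficient $1$ gives $a\equiv0$, and that of the coefficient $-2$ gives $a\equiv2\pmod p$. This is a contradiction.
\end{proof}

\section{Fixing the colors of some variables}\label{sec:anchors}

We now consider an arbitrary finite set $\cF$ of weights. Let $\Gamma_N$ be the group of permutations $\gamma\in\fS_N$ such that $f(\gamma(c_1),\ldots,\gamma(c_k))=f(c_1,\ldots,c_k)$ for all $f\in\cF$ and all $c\in[N]^k$. We call $\cF$ \emph{symmetric} if $\Gamma_N=\fS_N$ for all $N$.

Since weights are order-invariant, every pattern of length $M$ of an element of $\Gamma_N$ belongs to $\Gamma_M$. Sequences of groups with this property are classified.

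\begin{thm}[Atkinson and Beals \cite{AtB}; see also \cite{Le}]\label{thm:groups}
Let $\Gamma_N\leq\fS_N$ be groups whose union is closed under taking patterns. Then one of the following descriptions holds for all large $N$:
\begin{enumerate}
\item $\Gamma_N=\fS_N$;
\item $\Gamma_N$ consists of the rotations $c\mapsto c+b \pmod N$;
\item $\Gamma_N$ consists of the permutations which preserve the set of the first $a_1$ points, preserve the set of the last $a_2$ points, and fix all other points, where $a_1,a_2$ are constants;
\item $\Gamma_N$ is generated by the reversal $c\mapsto N+1-c$ and a group of type (2), or of type (3) with $a_1=a_2$.
\end{enumerate}
\end{thm}

This classification is also among the references of \cite{Temp}. It is not needed for Theorem \ref{thm:B}, because the groups of $\theta_{x,y,z}$ are trivial when $y\neq z$.

In this section and the next, $\cF$ is not symmetric, so type (1) does not occur. Fix $a\geq1$, with $a\geq a_1,a_2$ when these are defined, and fix a large $N$.

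We consider instances with distinguished variables $s_1,\ldots,s_N$, called \emph{anchors}. The first $a$ and the last $a$ anchors occur in no constraint, and the others are called \emph{inner}. Giving increasing colors to the anchors divides the remaining colors into \emph{gaps}, of sizes $\ell_0,\ldots,\ell_N$. A gap is \emph{inner} if it lies between two inner anchors, and \emph{outer} otherwise.

The sum over the colors of the $n$ other variables is the polynomial
\begin{equation}\label{eq:F}
F_I(\ell)=\sum_\pi\mathrm{wt}(\pi)\prod_{i=0}^N\binom{\ell_i}{p_i(\pi)}.
\end{equation}
Here $\pi$ runs over the ordered partitions of all the variables in which the anchors are strictly increasing, $\mathrm{wt}(\pi)$ is the product of the constraints, and $p_i(\pi)$ is the number of classes in gap $i$. The degree of $F_I$ is at most $n$.

\begin{lem}\label{lem:anchors}
With an oracle for $\Eval(\cF,q)$, the following can be computed in polynomial time.
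\begin{enumerate}
\item[(a)] If $q\notin\ZZ$: the restriction of $F_I$ to the affine space where the outer gaps are $0$ and $|\ell|=q-N$.
\item[(b)] If $q\geq N$ is an integer: the value of $F_I$ when a chosen inner gap is $q-N$ and all other gaps are $0$.
\item[(c)] If $q$ is a negative integer: the value of $F_I$ at a vector, independent of $I$, in which a chosen inner gap is $q$ or $q-1$, and each other gap is $0$ or $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{type} of a tuple of numbers records which entries are equal, and the value of each $f\in\cF$ on each sequence of entries. By Lagrange interpolation, the indicator of a type is a fixed linear combination of products of constraints and equalities. An equality can be imposed by merging two variables.

For $s\in[q]^N$, let $\Phi(s)$ be the partition function of $I$ when the anchors have colors $s$. For an inner gap $i$, let $\lambda_i(s)$ be the number of colors $u$ such that $(s,u)$ has the type of $(1,\ldots,N,i+\frac12)$. For a polynomial $P$, consider
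$$\Sigma(P)=\sum_{s\text{ of the type of }(1,\ldots,N)}\Phi(s)\,P(\lambda(s)).$$
Each $\lambda_i$ is a combination of a bounded number of gadgets with one new variable. By the multinomial theorem, $\Sigma(P)$ is a combination of $(1+\deg P)^{O(1)}$ partition functions, with coefficients independent of $q$. So the oracle evaluates it.

We claim that, as polynomials in $q$,
\begin{equation}\label{eq:Sigma}
\Sigma(P)=\kappa(q)\sum_{|\ell|=q-N}F_I(\ell)\,P(\text{inner gaps of }\ell).
\end{equation}
Here $\kappa(q)=|\Gamma_N|$ if $\Gamma_N$ does not contain the rotations. Otherwise $\kappa(q)=q|\Gamma_N|/N$, and the sum is restricted to $\ell_0=0$.

It suffices to take for $q$ a large integer. First let $s$ be increasing, and let $u$ lie in a gap $i'\neq i$. The permutation of $[N+1]$ comparing $(s,u)$ with $(1,\ldots,N,i+\frac12)$ is a cycle on the interval between $i+1$ and $i'+1$. It moves $i+1$, fixes $1$ or $N+1$, and is increasing on all points but one. By Theorem \ref{thm:groups}, it is not in $\Gamma_{N+1}$. Hence $\lambda_i(s)=\ell_i$.

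The other tuples in $\Sigma(P)$ are the rearrangements of increasing tuples by $\Gamma_N$. Both $\Phi$ and $\lambda$ are invariant under the action of $\Gamma_q$ on colors. When $\Gamma_N$ contains a group of type (3), they are also invariant under its action on the anchors. Finally, a cyclically increasing tuple has exactly one rotation of its colors with $s_1=1$. These symmetries give \eqref{eq:Sigma}.

At an integer $q\geq N$, the sum in \eqref{eq:Sigma} is over finitely many nonnegative vectors. At a negative integer it is, up to sign, over finitely many vectors whose unrestricted coordinates are negative, by Lemma \ref{lem:rec}. Choose $P$ to select the vector in which the chosen gap has the largest absolute value. This proves (b) and (c).

For (a), let $\lambda$ denote the vector of inner gaps. Summing $F_I$ over the outer gaps, which have total $q-N-|\lambda|$, gives a polynomial $G(\lambda)$ of degree at most $n+N$. On the hyperplane $|\lambda|=q-N$, it equals the required restriction of $F_I$.

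For a multi-index $b$, the sum $G_b(c)=\sum_{|\lambda|=c}G(\lambda)\lambda^b$ is a polynomial in $c$. Taking $P=\lambda^b|\lambda|^m$ in \eqref{eq:Sigma} gives $\sum_{c=0}^{q-N}G_b(c)c^m$. By Lemma \ref{lem:moments}, we can solve for $G_b$. For $c\in\NN$, the numbers $G_b(c)$ with $|b|\leq c$ give the values of $G$ at all nonnegative integer points with $|\lambda|=c$, by interpolation. Doing this for $c\leq n+N$ determines $G$. The number of variables is fixed, so all these linear systems have polynomial size.
\end{proof}

Anchors allow us to extract a binary weight from $\cF$. Since $\cF$ is not symmetric, there are $f\in\cF$, $c\in[M]^k$ and $i<M$ such that exchanging the values $i$ and $i+1$ in $c$ changes $f(c)$. Substitute a variable $u$ for the value $i$ and a variable $v$ for the value $i+1$. For the other values substitute inner anchors, in the same order.

We place the anchors used for values below $i$ and above $i+1$ on the two sides of a run of consecutive inner gaps, called the \emph{window}. By taking $N$ large, the window can have any fixed number of gaps. We obtain a constraint $g(u,v)$ with two properties:
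\begin{itemize}
\item if $u$ and $v$ both lie in the window, then $g(u,v)=\theta_{x,y,z}(u,v)$, where $y\neq z$;
\item if $u$ lies in the window and $v$ does not, then $g(u,v)$ does not depend on $u$.
\end{itemize}

\section{Non-integer values of $q$, via iterated integrals}\label{sec:nonint}

\begin{prop}\label{prop:nonint}
If $\cF$ is not symmetric and $q\notin\ZZ$ is algebraic, then $\Eval(\cF,q)$ is hard.
\end{prop}

\begin{proof}
After scaling $g$ and possibly exchanging its arguments, we have $y=1$ and $z=\rho\neq1$. Write $\theta=\theta_{x,1,\rho}$. Let the window have $r$ gaps, and let $\ell$ be a vector supported on them with $|\ell|=0$. By Lemma \ref{lem:anchors}(a), we can compute the value at $\ell$ of the homogeneous part of degree $n$ of $F_I$.

In \eqref{eq:F}, this keeps the terms in which all the variables have distinct colors, and replaces $\binom{\ell_i}{p_i}$ by $\ell_i^{p_i}/p_i!$. View $\ell$ as a step function on $[0,r]$, with the anchors of the window at $1,\ldots,r-1$. Then, for any digraph $(V,A)$, we can compute
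\begin{equation}\label{eq:int}
\int_{[0,r]^V}\ \prod_{(u,v)\in A}\theta(t_u,t_v)\prod_{v\in V}\varphi_v(t_v)\,\ell(t_v)\,dt_v,
\end{equation}
where each $\varphi_v$ is any product of the functions $\theta(\cdot,j)$, $0<j<r$.

Suppose first that $\rho$ is not a root of unity. Take $\ell=(1,-1)$ and $\varphi_v=\theta(\cdot,1)$ for all $v$. All the vertices carry the same measure, of mass $1-\rho$. So \eqref{eq:int} equals $(1-\rho)^n/n!$ times the sum, over the linear orders of $V$, of $\rho^{\#\text{backward arcs}}$. If $\rho=0$, this sum counts linear extensions. If $\rho\neq0$, thickening and interpolation give their number. Counting linear extensions is hard \cite{BW}.

Suppose now that $\rho$ is a root of unity. Up to a constant factor, $\varphi_v$ can be any function which is a power of $\rho$ on each unit interval. We construct $\ell$ and two such functions $\varphi_L,\varphi_R$, and we write
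$$M_L(t)=\int_0^t\varphi_L\,\ell,\qquad M_R(t)=\int_0^t\varphi_R\,\ell.$$
Let $\delta=1/(1-\rho)$, so that $\operatorname{Re}\delta=1/2$. Fix an integer $K\geq4$ with $K\geq|\delta'|^2$ for all conjugates $\delta'$ of $\delta$.

An \emph{$L$-step} consists of two unit intervals, on which
$$\ell=(-\rho\delta/K,\ \delta/K),\qquad\varphi_L=(1,1),\qquad\varphi_R=(1,\rho).$$
It adds $1/K$ to $M_L$ and $0$ to $M_R$. An \emph{$L$-bump} consists of $K$ such steps, followed by the same $2K$ intervals in reverse order with the sign of $\ell$ changed. An \emph{$R$-bump} is defined by exchanging $L$ and $R$. We take five consecutive bumps, of kinds $L,R,L,R,R$. Note that $|\ell|=0$.

On an $L$-bump we have $|M_R|\leq|\delta|/K\leq1/2$, while $M_L$ goes from $0$ to $1$ and back along a polygonal path. The corners of this path have the form $\tau$ or $\tau-\delta/K$, with $\tau\in[0,1]$, and
$$|\tau-\delta/K|^2\leq\tau^2+(1-\tau)/K\leq1.$$
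Hence $|M_L|\leq1$. The symmetric statements hold on an $R$-bump.

Let $\psi_L$ be $\varphi_L$ multiplied by $\rho$ on the second half of each $L$-bump. An \emph{$L$-vertex} is a vertex with function $\psi_L$, together with $m$ arcs to pendant vertices with function $\varphi_L$. If the vertex is at $t$, each pendant vertex contributes $(\rho-1)M_L(t)$, because $M_L(r)=0$. So, up to a known nonzero factor, an $L$-vertex carries the measure
$$\eta_L=\frac{m+1}{1-\rho}\,M_L(t)^m\,\psi_L(t)\,\ell(t)\,dt.$$
Since $dM_L=\varphi_L\ell\,dt$, this measure has mass exactly $1$ on each $L$-bump. Its total variation is $O(m)$, and is $O(m2^{-m})$ outside the $L$-bumps. We define \emph{$R$-vertices} in the same way.

Given a graph $G$, make each vertex an $L$-vertex and each edge an $R$-vertex, with an arc from each vertex to each incident edge. Let $n'$ be the number of vertices and edges of $G$. Restrict each of these $n'$ variables to the bumps of its own kind. This changes the normalized integral by at most $n'(Cm)^{n'}2^{-m}$, for a constant $C$.

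After this restriction, the weight of an arc depends only on the bumps containing its endpoints. So the restricted integral is $Z_H(G)$, where
$$H=\begin{pmatrix}1&1&1\\ \rho&1&1\end{pmatrix}\begin{pmatrix}1&1&1\\ \rho&1&1\end{pmatrix}^{\!T}=\begin{pmatrix}3&2+\rho\\2+\rho&2+\rho^2\end{pmatrix}.$$
The number we compute lies in $\mathbb Q(\rho)$, and by the choice of $K$ the same error bound holds in every complex embedding of this field. Moreover $Z_H(G)\in\ZZ[\rho]$. Taking for $m$ a large multiple of $n'^2$, and rounding coordinates in a basis of $\ZZ[\rho]$, therefore gives $Z_H(G)$ exactly.

It remains to see that $H$ is hard. Its determinant is $2(1-\rho)^2\neq0$. The product of its rows is $3(2+\bar\rho)+(2+\rho)(2+\bar\rho^2)$. This can vanish only if $|2+\rho^2|=3$, that is, $\rho=-1$, and in that case it equals $6$. So Lemma \ref{lem:rows} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
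We first check the easy points. In case (1), the value is $0$, $1$, $q^{|V|}$, or $q$ to the number of components. In case (2) with $yz=1$, an arc $(u,v)$ has weight $y^{\sigma(v)-\sigma(u)}$, and the sum factors over the vertices. In the rest of case (2), a coloring with colors $0,1$ has weight $i^{Q}$, where $Q$ is a quadratic polynomial with even cross terms. Such sums are computable in polynomial time \cite{CCLL}. Case (3) is part of Theorem \ref{thm:JVW}. Case (4) follows from \eqref{eq:order}, since a strict coloring with at most two colors is forced on every non-isolated vertex.

At the other points, hardness follows from Theorem \ref{thm:JVW} if $y=z$. If $y\neq z$, it follows from Proposition \ref{prop:two} for $q=2$, Lemma \ref{lem:three} for integers $q\geq3$, Proposition \ref{prop:neg} for negative integers, and Proposition \ref{prop:nonint} for non-integers.
\end{proof}

\section{The dichotomy for arbitrary weights}\label{sec:general}

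Two cases of Theorem \ref{thm:main} remain: integers of large absolute value, and symmetric sets of weights.

\begin{prop}\label{prop:large}
If $\cF$ is not symmetric, then $\Eval(\cF,q)$ is hard for all but finitely many integers $q$.
\end{prop}

\begin{proof}
Let the window be a single gap. For $q\geq N+3$, Lemma \ref{lem:anchors}(b) computes $Z_g$, where $g$ is viewed as a $q\times q$ matrix. Three consecutive rows of the window satisfy the hypothesis of Lemma \ref{lem:three}.

Now let $q$ be negative, and use the gaps of Lemma \ref{lem:anchors}(c). The window has size $-d$, with $d\geq|q|$. Given a digraph, put the constraint $g$ on each arc, and attach $m$ outgoing pendant arcs to each vertex. Apply Lemma \ref{lem:rec} in each gap, as in \eqref{eq:cells}. Each color class is then placed at an anchor or in a cell, and each vertex gets a factor $w^m$, where $w$ depends only on its place. There are at most $2N$ places outside the window. In the window, the values $w_1,\ldots,w_d$ form an arithmetic progression with difference $y-z\neq0$.

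Let $\Omega$ be the multiplicative group generated by the nonzero values of $w$. For all but at most five indices $j$, the pair $\big(w_{j-1}/(2w_j),\,w_{j+1}/(2w_j)\big)$ is a solution of $X+Y=1$ in the group generated by $\Omega$ and $2$. These solutions are distinct. By a theorem of Beukers and Schlickewei \cite{BS}, the number of solutions of this equation in a finitely generated subgroup of $\mathbb C^*$ is bounded in terms of the rank alone. So $\Omega$ has rank at least $2N+3$ once $|q|$ is large.

Take the quotient of $\Omega\otimes\RR$ by the span of the nonzero values outside the window. It has dimension at least three. The convex hull of $0$ and the images of the nonzero $w_j$ is full-dimensional, so it has a facet avoiding $0$, with at least three vertices. This facet defines a homomorphism $\nu:\Omega\to\RR$. The places maximizing $\nu(w)$ form a set $S$ of at least three cells, all in the window.

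The proof of Lemma \ref{lem:confine} now reduces $E(-|S|;x,y,z)$ to $\Eval(\cF,q)$. The former problem is hard by Proposition \ref{prop:neg}.
\end{proof}

\begin{prop}\label{prop:sym}
Suppose that $\cF$ is symmetric and contains a nontrivial weight of arity $k_0$. Then $\Eval(\cF,q)$ is hard for all algebraic $q\notin\{0,1,\ldots,2k_0\}$.
\end{prop}

\begin{proof}
A symmetric weight is a function of the partition of its arguments into classes of equal values. We order partitions by refinement, from the discrete partition $\hat0$ up to the one-block partition $\hat1$. A trivial weight takes only the value $0$ and its value at $\hat1$, and its support is empty or has a least element.

Gadgets allow us to identify arguments, to take powers, and to sum out an argument. In the last operation, the argument either joins one of the $b$ existing blocks, or forms a new block with a factor $q-b$. Among the nontrivial weights obtainable in this way, let $f$ have the least arity $k$. Clearly $2\leq k\leq k_0$. If $k=2$, then $f=\theta_{x,w,w}$ with $w\notin\{0,x\}$, and Theorem \ref{thm:JVW} applies.

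Suppose that $k\geq3$. Then every identification of two arguments of $f$ is trivial, and so is the weight $g_m$ obtained by summing out an argument $v$ of $f^m$. Let $c=f(\hat0)$.

If $f(\hat1)=0$, then $f$ is supported on $\hat0$. So is $g_1$, with value $c(q-k+1)\neq0$, and this is a contradiction. We can thus assume that $f(\hat1)=1$. On the partitions other than $\hat0$, the weight $f$ is then the indicator of an upward closed set $U$. We have
$$g_m(\hat1)\in\{1,q\},\qquad g_m(\hat0)=c^m(q-k+1)+\mu\in\{0,g_1(\hat1)\},$$
where $\mu\leq k-1$ counts the partitions in $U$ whose only nonsingleton block is a pair containing $v$.

Suppose that $c\neq0$. The powers of $c$ take at most two values, so $c=\pm1$. Taking $m=2$ gives $\mu=k-1$, by the assumption on $q$. This holds for every $v$, so $U$ contains every partition other than $\hat0$. Since $f$ is nontrivial, $c=-1$. Taking $m=1$ now gives $2k-2-q\in\{0,1,q\}$, which is excluded.

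Hence $c=0$, and $U$ has at least two minimal elements. No two of them put the same pair of arguments in a block, because identifying this pair gives a trivial weight.

Suppose that some $v$ is a singleton in one minimal element, but not in another one $\pi$. Then $g_1(\hat1)=q$. At the restriction of $\pi$ to the other arguments, $v$ cannot form a new block, by minimality. So $g_1$ takes there a value in $[k-1]$, and is nontrivial.

Thus all the minimal elements have the same singletons. Choose $v$ to be a nonsingleton. The support of $g_1$ is the upward closure of the restrictions of the minimal elements. It has a least element, which is the restriction of a minimal element $\pi$. This restriction refines that of another minimal element $\pi'$, so it is discrete. Hence $\pi$ has a single nonsingleton block, of size two. Since $\pi'$ has the same singletons, $\pi'=\pi$. This is a contradiction.
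\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If all the weights are trivial, then $Z_I(q)$ is a product of constants times $q^b$, where $b$ is the number of classes of variables under the imposed equalities. Otherwise, apply Proposition \ref{prop:sym} if $\cF$ is symmetric, and Propositions \ref{prop:nonint} and \ref{prop:large} if it is not.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Awan and Bernardi also asked for the cost of computing $B_D$ in terms of $n=|V|$. Let $b_p(S)$ be the total weight of the surjective $p$-colorings of the subdigraph induced on $S$. Choosing the last color class $T$ gives
$$b_p(S)=\sum_{\emptyset\neq T\subseteq S}b_{p-1}(S\setminus T)\,y^{e(S\setminus T,\,T)}z^{e(T,\,S\setminus T)},$$
where $e(S_1,S_2)$ counts the arcs from $S_1$ to $S_2$. So $B_D=\sum_p\binom qp b_p(V)$ can be computed in time $3^n$ times a polynomial in the size of $D$. Since $B_D$ detects whether the underlying graph is $3$-colorable, time $2^{o(n)}$ would contradict the Exponential Time Hypothesis \cite{IPZ}.

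Theorem \ref{thm:main} leaves finitely many integers for each $\cF$. The positive ones are covered by \cite{CC}, and for the $B$-polynomial the negative ones are covered by Theorem \ref{thm:B}. At $q=-1$, the partition function is a weighted Euler characteristic.

\begin{question}
For which sets $\cF$ is $\Eval(\cF,-1)$ solvable in polynomial time?
\end{question}

Our anchors are adjacent to many vertices, so the reductions do not preserve planarity.

\begin{question}
Which evaluations of the $B$-polynomial are easy on planar digraphs?
\end{question}

Lastly, this article does not settle the question, also raised in \cite{AB}, of whether the quasisymmetric $B$-polynomial distinguishes oriented trees.

\begin{thebibliography}{99}
\bibitem{ASS} M. Arenas, M. A. Schild and B. Subercaseaux, Hardness of counting orderings: taking gadget amplification to the limit, arXiv:2606.29157.
\bibitem{AtB} M. D. Atkinson and R. Beals, Permutation involvement and groups, \emph{Q. J. Math.} 52 (2001), 415--421.
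\bibitem{AB} J. Awan and O. Bernardi, Tutte polynomials for directed graphs, arXiv:1610.01839.
\bibitem{BS} F. Beukers and H. P. Schlickewei, The equation $x+y=1$ in finitely generated groups, \emph{Acta Arith.} 78 (1996), 189--199.
\bibitem{BD} M. Bl\"aser and H. Dell, Complexity of the cover polynomial, \emph{Proc. ICALP} (2007).
\bibitem{BW} G. Brightwell and P. Winkler, Counting linear extensions, \emph{Order} 8 (1991), 225--242.
\bibitem{BG} A. Bulatov and M. Grohe, The complexity of partition functions, \emph{Theoret. Comput. Sci.} 348 (2005), 148--186.
\bibitem{CC} J.-Y. Cai and X. Chen, Complexity of counting CSP with complex weights, \emph{J. ACM} 64 (2017); arXiv:1111.2384.
\bibitem{CCLL} J.-Y. Cai, X. Chen, R. Lipton and P. Lu, On tractable exponential sums, \emph{Proc. Frontiers in Algorithmics} (2010).
\bibitem{Temp} \emph{Exact counting dichotomies for temporal and permutation CSPs}, preprint, arXiv:2612.45250.
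\bibitem{GHKMN} A. Goodall, M. Hermann, T. Kotek, J. A. Makowsky and S. D. Noble, On the complexity of generalized chromatic polynomials, \emph{Adv. Appl. Math.} 94 (2018), 71--102.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001), 512--530.
\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990), 35--53.
\bibitem{Le} E. Lehtonen, Permutation groups arising from pattern involvement, \emph{J. Algebraic Combin.} 52 (2020).
\bibitem{L} N. Linial, Hard enumeration problems in geometry and combinatorics, \emph{SIAM J. Algebraic Discrete Methods} 7 (1986), 331--335.
\bibitem{M} J. A. Makowsky, From a zoo to a zoology: towards a general theory of graph polynomials, \emph{Theory Comput. Syst.} 43 (2008), 542--562.
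\end{thebibliography}

\end{document}
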